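\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kAP}{k\textup{-AP}}
\newcommand{\kAPs}{k\textup{-APs}}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\dist}{dist}

\title[Sets avoiding approximate progressions]{A short proof of the dimension bounds for sets that avoid approximate arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B25, 28A80}
\keywords{arithmetic progressions, Hausdorff dimension, neighbourhoods of sets}

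\begin{document}

\begin{abstract}
Fraser, Shmerkin and Yavicoli proved three bounds for the largest Hausdorff dimension of a subset of the line with no $\e$-approximate arithmetic progression of length $k$. We give a short proof of all three. The two upper bounds, originally obtained by unrelated methods, both follow in a slightly stronger form by measuring a union of translates of a neighbourhood of the set.
\end{abstract}

\maketitle

\section{Introduction}

Whether a large set must contain arithmetic progressions depends on how size is measured. By a $\kAP$ with gap $\lambda>0$ we mean a set $\{x,x+\lambda,\dots,x+(k-1)\lambda\}$, where always $k\ge3$. In the integers the relevant quantity is $r_k(N)$, the largest size of a subset of $\{1,\dots,N\}$ with no $\kAP$. Szemer\'edi \cite{Szemeredi} proved that $r_k(N)=o(N)$, while a construction of Behrend \cite{Behrend} gives $r_k(N)\ge N^{1-o(1)}$. On the real line, even a compact set of Hausdorff dimension $1$ can be free of three-term progressions, as Keleti \cite{Keleti} showed.

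Dimension does force \emph{approximate} progressions. For $\e\in(0,1)$, a set $E\subset\R$ is said to \emph{$\e$-avoid $\kAPs$} if every $\kAP$, with gap $\lambda$ say, has a point at distance at least $\e\lambda$ from $E$. Let $d(k,\e)$ be the supremum of $\hdim E$ over all bounded sets $E$ with this property. The problem of estimating it goes back to Fraser, Saito and Yu \cite{FSYu}, who showed that
\begin{equation}\label{eq:old}
\frac{\log 2}{\log\frac{2k-2-4\e}{k-2-4\e}}\le d(k,\e)\le 1+\frac{\log(1-1/k)}{\log(k\lceil 1/(2\e)\rceil)}
\end{equation}
when $\e<(k-2)/4$. Our purpose is to give a simple proof of the following improvement which, together with Behrend's bound, shows that $d(k,\e)\to1$ as $\e\to0$.

\begin{theorem}[Fraser, Shmerkin and Yavicoli \cite{FShY}]\label{thm:main}
Let $k\ge3$.
\begin{enumerate}
\item[\rm(a)] If $0<\e<1/12$ and $N=\lfloor 1/(12\e)\rfloor$, then
\[
d(k,\e)\ge\frac{\log r_k(N)}{\log(12N)}.
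\]
\item[\rm(b)] If $0<\e<1/k$ and $m=\lfloor 1/\e+1\rfloor$, then
\[
d(k,\e)\le\frac12\left(\frac{\log(r_k(m)+1)}{\log m}+1\right).
\]
\item[\rm(c)] There is an absolute constant $c>0$ such that, for $0<\e<1/10$,
\[
d(k,\e)\le\frac{\log(\lceil1/\e\rceil+1)}{\log(\lceil1/\e\rceil+1)-\log(1-1/k)}\le1-\frac{c}{k|\log\e|}.
\]
\end{enumerate}
\end{theorem}

The following remarks compare the proof with earlier ones.
\begin{enumerate}
\item Both upper bounds come from one observation: a few translates of the $\delta$-neighbourhood of $E$, spaced $\delta/\e$ apart, cannot overlap much, and yet they all fit into a larger neighbourhood of $E$. Taking $m$ translates gives (b), and taking two gives (c).

\item In \cite{FShY}, part (b) is proved by counting in nested grids, with the help of a lemma on progressions with large gaps. Part (c) is proved separately. It uses a stopping-time cover by intervals of unequal lengths, a probability measure on this cover, and an optimisation of the similarity dimension over all configurations of intervals. We know of no other earlier proof of (c). None of these steps is needed here.

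\item The argument gives a little more than (b) and (c); see Propositions \ref{prop:b} and \ref{prop:c}. For example, $d(k,\e)\le1-1/(k|\log\e|)$ for all $\e\le1/2$.

\item For (a) we claim only a shorter presentation. The example is, up to an affine map, that of \cite{FShY}, and the verification is a condensed form of Saito's argument \cite{Saito} by rounding and rescaling. The dimension formula for self-similar sets, used in this part, is the only result quoted in the proof of Theorem \ref{thm:main}.
\end{enumerate}

Bounds close to (a) and (b), also in higher dimensions, were found independently by Saito \cite{Saito}. In particular, his grid argument gives Proposition \ref{prop:b} with $\log(m\lceil1/\e\rceil)$ as the denominator. Our double count for (b) is a continuous counterpart of the splitting into residue classes in \cite{FSYu,FShY,Saito}, and R\"odl and Sales \cite{RS} use averaging for the analogous problem in the integers. The inequality behind (c) is the Lebesgue measure version of the fact that $\#(B\cup(B+h))\ge\frac{k}{k-1}\#B$ for a finite set $B$ with no $\kAP$ and $h\ne0$, which Dietmann and Elsholtz \cite{DE} used to study Hilbert cubes. Bounding dimension through the measure of neighbourhoods is standard for porous sets; see for instance \cite{JJKRRS}.

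\section{Sets avoiding approximate progressions and their neighbourhoods}

We write $|\cdot|$ for the Lebesgue measure of a set. Fix $\e\in(0,1)$ and a non-empty bounded set $E\subset\R$. For $\delta>0$ consider the open sets
\[
E_\delta=\{x\in\R:\dist(x,E)<\delta\},\qquad U_j=E_\delta-j\delta/\e\quad(j\in\Z).
\]
If $E$ $\e$-avoids $\kAPs$ then, by definition, $E_\delta$ contains no $\kAP$ with gap at least $\delta/\e$. Since $x\in U_j$ means that $x+j\delta/\e\in E_\delta$, it follows in this case that
\begin{equation}\label{eq:free}
\text{for every $x\in\R$, the set $\{j\in\Z:x\in U_j\}$ contains no $\kAP$.}
\end{equation}
This limits the overlap of the sets $U_j$. The next lemma turns any such limit into a dimension bound.

\begin{lemma}\label{lem:growth}
Let $m\ge2$ be an integer and let $K\ge1$. If $|U_1\cup\dots\cup U_m|\ge K|E_\delta|$ for every $\delta>0$, then
\[
\hdim E\le1-\frac{\log K}{\log q},\qquad\text{where } q=1+\frac{m-1}{2\e}.
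\]
\end{lemma}

\begin{proof}
After a common shift by $(m+1)\delta/(2\e)$, each of $U_1,\dots,U_m$ is a translate of $E_\delta$ by a distance at most $(q-1)\delta$, and so lies in $E_{q\delta}$. Hence $K|E_\delta|\le|E_{q\delta}|$ for all $\delta>0$. For $\delta=q^{-n}$, iteration gives $|E_\delta|\le K^{-n}|E_1|$.

The intervals $[i\delta,(i+1)\delta)$, $i\in\Z$, that meet $E$ are disjoint subsets of $E_\delta$. Therefore $E$ is covered by at most $|E_1|(q/K)^n$ intervals of length $q^{-n}$, for every $n\ge1$, and so $\hdim E\le\log(q/K)/\log q$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof of the lower bound (a)}

\begin{prop}\label{prop:a}
If $N\ge1$ is an integer and $0<\e\le1/(12N)$, then some compact set of Hausdorff dimension $\log r_k(N)/\log(12N)$ $\e$-avoids $\kAPs$.
\end{prop}

\begin{proof}
Let $b=12N$, choose $A\subset\{0,\dots,N-1\}$ of size $r_k(N)$ with no $\kAP$, and put
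\[
E=\Big\{\sum_{n\ge0}a_nb^{-n}:a_n\in A\Big\}\subset[0,N).
\]
Then $E$ is compact and $E=A+E/b$, so $E$ is the attractor of the maps $x\mapsto a+x/b$, $a\in A$. If $r$ similarities of ratio $1/b$ send a bounded open interval to disjoint subintervals of itself, then their attractor has Hausdorff dimension $\log r/\log b$ \cite[Theorem 9.3]{Falconer}. Applied to the interval $(0,N)$, this shows that $E$ has the stated dimension.

Call $\lambda>0$ \emph{bad} if there are $y_1,\dots,y_k\in E$ with
\begin{equation}\label{eq:bad}
|y_{i+1}-y_i-\lambda|<2\e\lambda\qquad(1\le i<k).
\end{equation}
If $E$ fails to $\e$-avoid $\kAPs$, then the gap of an offending progression is bad. Every bad $\lambda$ is less than $2N$, because $\lambda/2<y_2-y_1<N$. To rule out bad numbers it is therefore enough to show that $b\lambda$ is bad whenever $\lambda$ is.

Given \eqref{eq:bad}, write $y_i=a_i+z_i/b$ with $a_i\in A$ and $z_i\in E$. Then
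\[
|a_{i+1}-a_i-\lambda|<2\e\lambda+\frac Nb<\frac13+\frac1{12}<\frac12,
\]
so all the differences $a_{i+1}-a_i$ equal the integer nearest to $\lambda$. Since $A$ has no $\kAP$, this integer is $0$. Thus $z_{i+1}-z_i=b(y_{i+1}-y_i)$, and the points $z_1,\dots,z_k$ show that $b\lambda$ is bad.
\end{proof}

Part (a) is the case $N=\lfloor1/(12\e)\rfloor$.

\subsection{Proof of the upper bound (b)}

\begin{prop}\label{prop:b}
For every $\e\in(0,1)$ and every integer $m\ge2$,
\[
d(k,\e)\le1-\frac{\log(m/r_k(m))}{\log\big(1+\frac{m-1}{2\e}\big)}.
\]
\end{prop}

\begin{proof}
Let $E$ be a non-empty bounded set that $\e$-avoids $\kAPs$, and let $\delta>0$. By \eqref{eq:free}, no point lies in more than $r_k(m)$ of the sets $U_1,\dots,U_m$. Hence
\[
m|E_\delta|=|U_1|+\dots+|U_m|\le r_k(m)\,|U_1\cup\dots\cup U_m|.
\]
Apply Lemma \ref{lem:growth} with $K=m/r_k(m)$.
\end{proof}

For $m=\lfloor1/\e+1\rfloor$ we have $1/\e<m$, so $1+\frac{m-1}{2\e}\le m^2$ and
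\begin{equation}\label{eq:b}
d(k,\e)\le1-\frac{\log(m/r_k(m))}{2\log m}=\frac12\left(\frac{\log r_k(m)}{\log m}+1\right).
\end{equation}
This implies (b).

\subsection{Proof of the upper bound (c)}

\begin{prop}\label{prop:c}
For every $\e\in(0,1)$,
\[
d(k,\e)\le1-\frac{\log\frac{k}{k-1}}{\log\big(1+\frac1{2\e}\big)}.
\]
\end{prop}

\begin{proof}
Take $E$ and $\delta$ as in the previous proof. By \eqref{eq:free}, no point lies in all of $U_1,\dots,U_k$. So $U_1$ is covered by the $k-1$ sets $U_j\setminus U_{j+1}$, $1\le j<k$, each of which is a translate of $U_1\setminus U_2$. Hence
\[
|U_1\cup U_2|=|U_2|+|U_1\setminus U_2|\ge|E_\delta|+\frac{|E_\delta|}{k-1}.
\]
Apply Lemma \ref{lem:growth} with $m=2$ and $K=k/(k-1)$.
\end{proof}

To deduce (c), put $L=\log(\lceil1/\e\rceil+1)$ and $\alpha=-\log(1-1/k)$, so that $1/k\le\alpha\le\log\frac32$. For $\e<1/10$ we have
\[
\log\Big(1+\frac1{2\e}\Big)\le L+\alpha\le\log\Big(\frac32\Big(\frac1\e+2\Big)\Big)\le2|\log\e|.
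\]
Proposition \ref{prop:c} now gives
\[
d(k,\e)\le1-\frac{\alpha}{L+\alpha}\le1-\frac1{2k|\log\e|}.
\]
The middle term equals $L/(L+\alpha)$, so this is (c) with $c=1/2$. The proof of Theorem \ref{thm:main} is complete.

\begin{remark}
The upper bounds in \cite{FSYu,FShY,Saito} hold for Assouad dimension, and the argument above gives this too. If $E$ $\e$-avoids $\kAPs$, then so does its intersection with any interval of length $R$, rescaled to lie in $[0,1]$. The $1$-neighbourhood of the rescaled set has measure at most $3$. The proof of Lemma \ref{lem:growth} therefore covers the intersection by at most $3(q/K)^n$ intervals of length $q^{-n}R$, for all $n$ and uniformly in the interval.
\end{remark}

\section{Open questions}

The simpler proof does not close the gap between the bounds. Fix $k$, let $N$ and $m$ be as in Theorem \ref{thm:main}, and put $\gamma(\e)=\log(m/r_k(m))/\log m$. Since $12N\le m\le24N$, we have $r_k(N)\le r_k(m)\le24r_k(N)$. So (a), \eqref{eq:b} and Szemer\'edi's theorem give
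\[
\tfrac12\gamma(\e)\le1-d(k,\e)\le(1+o(1))\gamma(\e)\qquad(\e\to0).
\]
This suggests a version for codimension of a question in \cite{FShY}.

\begin{question}
Does $(1-d(k,\e))/\gamma(\e)$ tend to $1$ as $\e\to0$?
\end{question}

If instead $\e$ is fixed, then Proposition \ref{prop:c} and the lower bound in \eqref{eq:old} give
\[
\frac1{\log(1+\frac1{2\e})}\le k\,(1-d(k,\e))\le\frac{1+2\e}{\log2}+o(1)\qquad(k\to\infty).
\]

\begin{question}
Does $k(1-d(k,\e))$ converge as $k\to\infty$, and if so, how does the limit depend on $\e$?
\end{question}

\end{document}
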